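\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\e{\varepsilon}
\newcommand\Rd{\mathbb{R}^d}
\newcommand\Ah{A_{\rm hom}}

\title[A short proof of separation of scales]{A short proof of separation of scales\\ for oscillating Gagliardo seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braides, Brusca and Donati proved that normalized $(s,2)$-Gagliardo energies with an $\e$-periodic coefficient $\Gamma$-converge to the homogenized Dirichlet integral if $1-s\ll\e^2$. We give a short proof of this theorem. The lower bound comes from one application of the Cauchy--Schwarz inequality: for a suitable mollifier, the fractional energy density of a function controls the squared gradient of its mollification, pointwise and with the sharp constant. The upper bound is a Taylor estimate on the usual two-scale expansion. At no extra cost, the proof covers measurable coefficients and the whole range $1-s\ll|\log\e|^{-1}$.
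\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Rd$ be a bounded Lipschitz open set. By the theorem of Bourgain, Brezis and Mironescu \cite{bbm}, in the variational form due to Ponce \cite{Ponce}, the squared Gagliardo seminorms $[u]^2_{W^{s,2}(\Omega)}$ multiplied by $1-s$ $\Gamma$-converge as $s\to1$ to
\[
\kappa\int_\Omega|\nabla u|^2\,dx,\qquad\text{where}\quad \kappa:=\frac{\sigma_{d-1}}{2d},\quad \sigma_{d-1}:=\mathcal H^{d-1}(S^{d-1}).
\]
Another classical limit is that of the integrals $\int_\Omega a(x/\e)|\nabla u|^2dx$ as $\e\to0$, where $a$ is $1$-periodic and lies between two positive constants. It is the quadratic integral associated with the symmetric matrix $\Ah$ defined by
\begin{equation}\label{cell}
\langle \Ah z,z\rangle=\min\Bigl\{\int_{Y}a(y)|z+\nabla\varphi(y)|^2dy:\ \varphi\in W^{1,2}_{\rm per}(Y)\Bigr\},\qquad Y=(0,1)^d
\end{equation}
(see \cite{BDF}). The two limits compete in the functionals
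\begin{equation}\label{F}
F_\e(u)=(1-s)\iint_{\Omega\times\Omega}a\Bigl(\frac x\e\Bigr)\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dx\,dy,\qquad s=s_\e .
\end{equation}
Braides, Brusca and Donati \cite{BBD} showed that, if $a$ is continuous and $1-s\ll\e^2$, then the scales separate: the $\Gamma$-limit of $F_\e$ is $\kappa\int_\Omega\langle\Ah\nabla u,\nabla u\rangle dx$. For the lower bound they interpolate cell averages on Kuhn triangulations, average over all sizes and orientations of the lattice, and prove that the resulting functions converge by a fractional Poincar\'e inequality and a truncation. For the upper bound they glue correctors across the simplices of a piecewise-affine function.

Two later papers describe all the regimes. Braides, Mannella and Schiavoni Piazza \cite{BMS} find that the limit is a convex combination of the homogenized and averaged energies, the first having weight $\lim\e^{2(1-s)}$. For the short-range interactions they rely on the discretization of \cite{BBD}. Fern\'andez Bonder and Salort \cite{FBS} obtain the analogous result on $\Rd$ for measurable anisotropic kernels and all exponents $p>1$, without discretizing. They use translation estimates uniform in $s$ and a mollification at a scale much smaller than $\e$. This replaces the coefficient by a local harmonic-type mean, and the perturbed local problem is then treated by duality.

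The purpose of this note is to prove the theorem of \cite{BBD} with none of these tools. We choose a mollifier $\varrho_\e$ adapted to the kernel, in such a way that
\begin{equation}\label{idea}
(\kappa-o(1))\,|\nabla(\varrho_\e*u)(x)|^2\le(1-s)\int_{\Omega}\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dy
\end{equation}
at all points $x$ away from the boundary. Since \eqref{idea} is pointwise, it can be multiplied by $a(x/\e)$ and integrated. The coefficient is never frozen, shifted or averaged, and the lower bound reduces at once to the local one. The upper bound is also obtained from a pointwise comparison with the local energy density, with no decomposition of the domain.

The mollifier is borrowed from the theory of nonlocal gradients (see \cite{MS}). It is known there that a nonlocal gradient with radial kernel is the gradient of a convolution; see Bellido, Cueto and Mora-Corral \cite{BCM}, and Cueto, Kreisbeck and Sch\"onberger \cite{CKS}, who use this fact to let $s\to1$. Comparing $F_\e$ with the local energy of an auxiliary sequence is the strategy of \cite{BBD}, as is the use of a Taylor expansion in the upper bound. Our recovery sequence is the standard two-scale expansion \cite{BLP}. The contribution of this note is the use of \eqref{idea} and the resulting proof. The logarithmic range and the possibility of discontinuous coefficients are already found in \cite{BMS,FBS}. Our argument is specific to quadratic energies, and we do not discuss the variant for $p\neq2$ indicated in a remark of \cite{BBD}.

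\section{Statement of the result and preliminaries}

Throughout, $a:\Rd\to[\alpha,\beta]$ is measurable and $1$-periodic, with $0<\alpha\le\beta<+\infty$, and $s=s_\e\in(0,1)$ for $\e\in(0,1)$. We regard \eqref{F} as a functional on $L^2(\Omega)$, equal to $+\infty$ outside $W^{s,2}(\Omega)$. Limits as $\e\to0$ are taken along an arbitrary infinitesimal sequence.

\begin{theorem}\label{main}
Let $\Omega\subset\Rd$ be a bounded open set with Lipschitz boundary, and assume that
\begin{equation}\label{regime}
\lim_{\e\to0}(1-s)|\log\e|=0,
\end{equation}
as is the case if $(1-s)/\e^2\to0$. Then $F_\e$ $\Gamma$-converges in $L^2(\Omega)$ to
\[
F_{\rm hom}(u):=\begin{cases}\displaystyle\frac{\sigma_{d-1}}{2d}\int_\Omega\langle\Ah\nabla u,\nabla u\rangle\,dx&\text{if }u\in W^{1,2}(\Omega),\\[2mm]+\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

The lower bound uses only that $s\to1$. The rate in \eqref{regime} and the regularity of $\partial\Omega$ are needed for the upper bound alone.

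We set $k(\xi):=(1-s)|\xi|^{-d-2s}$. Since $\int_{S^{d-1}}\langle z,\nu\rangle^2d\mathcal H^{d-1}(\nu)=\frac{\sigma_{d-1}}d|z|^2$, polar coordinates give
\begin{equation}\label{moment}
\int_{B_r}\langle z,\xi\rangle^2k(\xi)\,d\xi=\kappa\,r^{2(1-s)}|z|^2\qquad\text{for all }z\in\Rd,\ r>0 .
\end{equation}
The following lemma is the precise form of \eqref{idea}.

\begin{lemma}\label{key}
Let $0<\tau<r$, $E:=\{\tau<|\xi|<r\}$ and $m:=\kappa\,(r^{2(1-s)}-\tau^{2(1-s)})$. There is a Lipschitz function $\varrho\ge0$, supported in $\overline B_r$ and with integral $1$, such that for every $u\in L^2(\Rd)$ and almost every $x$
\begin{equation}\label{pointwise}
m\,|\nabla(\varrho*u)(x)|^2\le\int_E|u(x+\xi)-u(x)|^2k(\xi)\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
\varrho(\xi):=\frac{1-s}{m}\int_\tau^r\chi_{B_t}(\xi)\,t^{1-d-2s}\,dt .
\]
This function is nonnegative, Lipschitz and supported in $\overline B_r$, and it has integral $1$ because $|B_t|=\sigma_{d-1}t^d/d$. Its gradient satisfies $m\nabla\varrho(\xi)=-\xi\,k(\xi)\chi_E(\xi)$, which is odd and hence has integral zero. Therefore $z:=\nabla(\varrho*u)(x)$ is given by
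\[
m\,z=\int_E u(x+\xi)\,\xi\,k(\xi)\,d\xi=\int_E\bigl(u(x+\xi)-u(x)\bigr)\,\xi\,k(\xi)\,d\xi .
\]
Take the scalar product with $z$. By \eqref{moment} we have $\int_E\langle z,\xi\rangle^2k(\xi)\,d\xi=m|z|^2$, so the Cauchy--Schwarz inequality yields
\[
m|z|^2\le\Bigl(\int_E|u(x+\xi)-u(x)|^2k(\xi)\,d\xi\Bigr)^{\frac12}\bigl(m|z|^2\bigr)^{\frac12},
\]
which is \eqref{pointwise}.
\end{proof}

\begin{remark}[Standard facts on the local problem]\label{local}
(a) For $\varphi=(\varphi_1,\dots,\varphi_d)$ with $\varphi_i\in W^{1,2}_{\rm per}(Y)$, let $A[\varphi]$ be the matrix with entries
\[
A[\varphi]_{ij}:=\int_Ya(y)\,\langle e_i+\nabla\varphi_i,\,e_j+\nabla\varphi_j\rangle\,dy .
\]
Let $w_i$ be a minimizer in \eqref{cell} for $z=e_i$. The Euler--Lagrange equation is linear, so $\sum_iz_iw_i$ is a minimizer for a general $z$, and $\Ah=A[w]$. Jensen's inequality gives $\Ah\ge\alpha\,{\rm Id}$.

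(b) (Riemann--Lebesgue lemma.) If $g\in L^q_{\rm loc}(\Rd)$ is $1$-periodic and $1\le q<\infty$, then $g(\cdot/\e)\rightharpoonup\int_Yg\,dy$ weakly in $L^q(U)$ for every bounded open set $U$.

(c) (Lower bound in classical homogenization; see \cite[Theorem 14.7]{BDF}.) Let $U$ be bounded and open, let $v_\e\in W^{1,2}(U)$ converge to $u$ in $L^2(U)$, and suppose that $\ell:=\liminf_{\e\to0}\int_Ua(x/\e)|\nabla v_\e|^2dx$ is finite. Then $u\in W^{1,2}(U)$ and $\int_U\langle\Ah\nabla u,\nabla u\rangle\,dx\le\ell$.

For completeness, we recall the usual proof of (c) by oscillating test functions \cite{MT}. Weak compactness gives $u\in W^{1,2}(U)$. By the Euler--Lagrange equation, the field $b_i:=a\,(e_i+\nabla w_i)$ is divergence free and has mean $\Ah e_i$. Given $\psi\in C_c^\infty(U;\Rd)$, set $\Psi_\e:=\sum_i\psi_i\,(e_i+\nabla w_i(\cdot/\e))$. Using $|\nabla v_\e|^2\ge2\langle\Psi_\e,\nabla v_\e\rangle-|\Psi_\e|^2$ and integrating by parts, we get
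\[
\int_Ua\Bigl(\frac x\e\Bigr)|\nabla v_\e|^2dx\ge-2\sum_i\int_Uv_\e\Bigl\langle b_i\Bigl(\frac x\e\Bigr),\nabla\psi_i\Bigr\rangle dx-\int_Ua\Bigl(\frac x\e\Bigr)|\Psi_\e|^2dx .
\]
By (b), the right-hand side tends to $\int_U\langle\Ah\psi,2\nabla u-\psi\rangle\,dx$. Now let $\psi\to\nabla u$ in $L^2$.
\end{remark}

\section{Proof of the result}

Note that \eqref{regime} implies $s\to1$.

\subsection{Liminf inequality}

Let $u_\e\to u$ in $L^2(\Omega)$, with $L:=\liminf_{\e\to0}F_\e(u_\e)<+\infty$, and extend all these functions by zero to $\Rd$. Let $\varrho_\e$ and $m_\e$ be given by Lemma \ref{key} with
\[
r:=1-s,\qquad\tau:=r^{1/r}.
\]
Then $r\to0$ and $m_\e=\kappa\,(r^{2r}-r^2)\to\kappa$. The functions $v_\e:=\varrho_\e*u_\e$ belong to $W^{1,2}(\Rd)$. Since $\varrho_\e$ is a probability density supported in $\overline B_r$,
\[
\|v_\e-u\|_{L^2(\Rd)}\le\|u_\e-u\|_{L^2(\Rd)}+\sup_{|\xi|\le r}\|u(\cdot-\xi)-u\|_{L^2(\Rd)}\longrightarrow0 .
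\]

Fix an open set $U\subset\subset\Omega$. For small $\e$ we have $U+B_r\subset\Omega$, so multiplying \eqref{pointwise} by $a(x/\e)$ and integrating over $U$ gives
\[
m_\e\int_Ua\Bigl(\frac x\e\Bigr)|\nabla v_\e|^2dx\le F_\e(u_\e).
\]
By Remark \ref{local}(c), $u\in W^{1,2}(U)$ and $\kappa\int_U\langle\Ah\nabla u,\nabla u\rangle\,dx\le L$. Since $U$ is arbitrary and $\Ah\ge\alpha\,{\rm Id}$, we conclude that $u\in W^{1,2}(\Omega)$ and $F_{\rm hom}(u)\le L$.

\subsection{Limsup inequality}

Let $F''$ denote the $\Gamma$-limsup of $F_\e$. We have to show that $F''\le F_{\rm hom}$ on $W^{1,2}(\Omega)$. The functional $F''$ is lower semicontinuous in $L^2(\Omega)$ \cite[Proposition 6.8]{DalMaso}, and $F_{\rm hom}$ is continuous in $W^{1,2}(\Omega)$. Since $\partial\Omega$ is Lipschitz, restrictions of functions in $C_c^\infty(\Rd)$ are dense in $W^{1,2}(\Omega)$. We may therefore assume that $u\in C^\infty_c(\Rd)$.

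Take smooth $1$-periodic functions $\varphi_1,\dots,\varphi_d$ and set
\[
u_\e(x):=u(x)+\e\sum_{i=1}^d\varphi_i\Bigl(\frac x\e\Bigr)\partial_iu(x).
\]
Below, $C$ denotes constants independent of $\e$, $x$ and $\xi$. We have $u_\e\to u$ uniformly, and $|\nabla u_\e|\le C$ and $|\nabla^2u_\e|\le C/\e$ on $\Rd$. Hence the numbers $u_\e(x+\xi)-u_\e(x)$ and $\langle\nabla u_\e(x),\xi\rangle$ are both bounded in modulus by $C|\xi|$, and by Taylor's formula they differ by at most $C|\xi|^2/\e$. It follows that
\begin{equation}\label{taylor}
|u_\e(x+\xi)-u_\e(x)|^2\le\langle\nabla u_\e(x),\xi\rangle^2+C|\xi|^2\min\Bigl\{1,\frac{|\xi|}\e\Bigr\}.
\end{equation}
Let $R:=1+\operatorname{diam}\Omega$. In polar coordinates,
\begin{align*}
\int_{B_R}|\xi|^2\min\Bigl\{1,\frac{|\xi|}\e\Bigr\}k(\xi)\,d\xi
&=\sigma_{d-1}(1-s)\int_0^Rt^{2(1-s)}\min\Bigl\{\frac1t,\frac1\e\Bigr\}dt\\
&\le\sigma_{d-1}R^2(1-s)\Bigl(1+\log\frac R\e\Bigr),
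\end{align*}
which tends to $0$ by \eqref{regime}. We multiply \eqref{taylor} by $a(x/\e)k(\xi)$ and integrate over $x\in\Omega$ and $\xi\in B_R$. Using \eqref{moment}, we obtain
\[
F_\e(u_\e)\le\kappa\,R^{2(1-s)}\int_\Omega a\Bigl(\frac x\e\Bigr)|\nabla u_\e|^2dx+o(1).
\]
Now $R^{2(1-s)}\to1$, and $\nabla u_\e=\sum_i\partial_iu\,(e_i+\nabla\varphi_i(\cdot/\e))+O(\e)$ uniformly. Remark \ref{local}(b) then gives
\[
F''(u)\le\limsup_{\e\to0}F_\e(u_\e)\le\kappa\int_\Omega\langle A[\varphi]\nabla u,\nabla u\rangle\,dx .
\]
Finally, let the smooth functions $\varphi_i$ tend to $w_i$ in $W^{1,2}_{\rm per}(Y)$. Then $A[\varphi]\to A[w]=\Ah$, so that $F''(u)\le F_{\rm hom}(u)$. This completes the proof of Theorem \ref{main}.\qed

\end{document}
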